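\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}

\title{A short proof that growth gaps depend on the generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skenderi and Yehuda proved that if $\Lambda$ is an irreducible lattice in a
higher-rank semisimple Lie group with property (T), then
$\Lambda\times\Lambda$ has a growth gap for one finite generating set and
not for another. We give an elementary proof that uses only that $\Lambda$
is infinite and has property (T). In fact, every infinite discrete group
with property (T) has a growth gap for some generating set: take the elements
that a simple random walk occupies, at some fixed time, with probability at
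least $e^{-R}$, where $R$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S$
and word length $|\cdot|_S$. We allow $1\in S$, which does not affect the word
length. The growth exponent of a subgroup $H\le\Gamma$ is
\[
  \omega_S(H)=\limsup_{n\to\infty}\frac1n\log\#\{g\in H:|g|_S\le n\}.
\]
The pair $(\Gamma,S)$ has a \emph{growth gap} if
$\sup_{[\Gamma:H]=\infty}\omega_S(H)<\omega_S(\Gamma)$. Li and Wise
\cite[Problem~9.1]{LW} asked whether this property can depend on $S$; see also
\cite[Problem~1.5]{CLWY}. Skenderi and Yehuda showed that it can.

\begin{theorem}[{\cite[Theorem 1.2]{SY}}]\label{thm:SY}
Let $G$ be a connected semisimple real Lie group with finite center, no
compact factors, real rank at least $2$, and Kazhdan's property (T). Let
$\Lambda<G$ be an irreducible lattice. Then $\Lambda\times\Lambda$ has one
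finite symmetric generating set with a growth gap and another without a
growth gap.
\end{theorem}

\subsection*{Previous results}
The difficulty is to find a generating set with a gap. To our knowledge the
only earlier proof is the one in \cite{SY}. It first finds such a set for
$\Lambda$ and then passes to the product, using three substantial theorems:
\begin{enumerate}
\item the critical exponent gap of Corlette \cite{Co} and Leuzinger \cite{Le}
in the symmetric space of $G$;
\item Skenderi's theorem that Zariski dense discrete subgroups contain free
Anosov semigroups of nearly full critical exponent, which transfers this gap
to a word metric (see \cite[Proposition~2.2]{SY});
\item the Margulis normal subgroup theorem \cite{Ma}, which controls the
subgroups of $\Lambda\times\Lambda$.
\end{enumerate}
Growth gaps were also known for non-elementary hyperbolic groups with property
(T), by Coulon, Dal'Bo and Sambusetti \cite{CDS}, or with the weaker property
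(FM), by Coulon, Dougall, Schapira and Tapie \cite{CDST}. Those results hold
for every generating set, and their proofs use negative curvature.

\subsection*{What is new}
We prove Theorem~\ref{thm:SY} without any of these results. The argument
consists of Kazhdan's inequality, a geometric series and Jensen's inequality.
It applies directly to $\Lambda\times\Lambda$ and needs no description of its
subgroups. It gives the following more general statements, which to our
knowledge are new.

\begin{theorem}\label{thm:gap}
Every infinite discrete group with property (T) has a finite symmetric
generating set with a growth gap.
\end{theorem}

\begin{corollary}\label{cor:product}
The conclusion of Theorem~\ref{thm:SY} holds for every infinite discrete group
$\Lambda$ with property~(T).
\end{corollary}

The only results we quote are two textbook facts
\cite[Sections 1.3 and 1.7]{BHV}.
\begin{itemize}
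\item[(T1)] A discrete group with property (T) is finitely generated. For each
finite generating set $U$ there is $\kappa\in(0,1]$ such that
$\max_{u\in U}\|\pi(u)\xi-\xi\|\ge\kappa$ for every unitary representation
$\pi$ without nonzero invariant vectors and every unit vector $\xi$.
\item[(T2)] Property (T) passes from a locally compact group to its lattices,
and from two groups to their direct product.
\end{itemize}

\subsection*{Sources of the ideas}
The length function $d$ below is a variant of the Green metric of Blach\`ere
and Brofferio \cite{BB}. Step~4 includes a proof of Guivarc'h's inequality
between entropy, drift and growth \cite{Gu}. It is motivated by the equality
of entropy and drift in the Green metric, due to Benjamini and Peres \cite{BP}
and to Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM}. Using large balls of a
metric as generating sets is a standard device. Bounding the growth of $H$ by
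a spectral gap on $\Gamma/H$ goes back to the cogrowth criterion of Grigorchuk
and Cohen, and is also the theme of \cite{CDS,CDST}. The generating set
without a gap is the one used in \cite{SY}.

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We use the usual description of the growth exponent by a series:
\begin{equation}\label{eq:series}
  \omega_S(H)=\inf\Big\{s>0:\ \sum_{g\in H}e^{-s|g|_S}<\infty\Big\}.
\end{equation}
Indeed, if $b_n=\#\{g\in H:|g|_S\le n\}$, then the series lies between
$\sup_n b_ne^{-sn}$ and $\sum_n b_ne^{-sn}$.

Let $\Gamma$ be infinite with property (T). Fix a finite symmetric generating
set $U$ containing $1$, and put $q=|U|$. For $n\ge0$, let $p_n$ be the law of
a product of $n$ independent uniform elements of $U$. Its support is $U^n$,
and every nonzero value $p_n(g)$ is at least $q^{-n}$. For $R\ge\log q$ put
\[
  S_R=\{g\in\Gamma:\ p_n(g)\ge e^{-R}\text{ for some }n\ge0\}.
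\]
We show that $S_R$ is a finite symmetric generating set, that there is
$\theta<1$ with
\begin{equation}\label{eq:upper}
  \omega_{S_R}(H)\le\theta R
  \qquad\text{for all $R\ge\log q$ and all $H$ of infinite index,}
\end{equation}
and that
\begin{equation}\label{eq:lower}
  \liminf_{R\to\infty}\frac{\omega_{S_R}(\Gamma)}{R}\ge1 .
\end{equation}
Together these give a growth gap for $S_R$ whenever $R$ is large enough.

\subsection*{Step 1: the spectral gap}
There is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:rho}
  p_n(gH)\le\rho^n
  \qquad\text{for all $n\ge0$, all $g\in\Gamma$ and all $H$ of infinite index.}
\end{equation}
To see this, let $\pi$ be the permutation representation on
$\ell^2(\Gamma/H)$ and let $P=\frac1q\sum_{u\in U}\pi(u)$. Since $\Gamma/H$ is
infinite, $\pi$ has no nonzero invariant vector. Given a unit vector $\xi$,
(T1) and the parallelogram law give $u\in U\setminus\{1\}$ with
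$\|\xi+\pi(u)\xi\|\le\sqrt{4-\kappa^2}$. Hence
\[
  \|P\|\le\rho:=\frac{q-2+\sqrt{4-\kappa^2}}{q}<1,
\]
and $p_n(gH)=\langle P^n\delta_H,\delta_{gH}\rangle\le\rho^n$. In particular,
taking $H=\{1\}$ gives $p_n(g)\le\rho^n$.

\subsection*{Step 2: the generating set}
The set $S_R$ contains $U$, because $p_1=1/q$ on $U$. It is symmetric, because
$p_n(g^{-1})=p_n(g)$. It is finite, because $p_n(g)\ge e^{-R}$ forces
$g\in U^n$ and $\rho^n\ge e^{-R}$, and the latter bounds $n$.

Define $d\colon\Gamma\to[0,\infty)$ by
\[
  e^{-d(g)}=\max_{n\ge0}p_n(g).
\]
The maximum exists since $p_n(g)\to0$, and it is positive since $U$ generates.
Thus $S_R=\{g:d(g)\le R\}$. From $p_{m+n}(xy)\ge p_m(x)p_n(y)$ we get
$d(xy)\le d(x)+d(y)$. Since also $d(1)=0$,
\begin{equation}\label{eq:compare}
  d(g)\le R\,|g|_{S_R}\qquad\text{for all }g\in\Gamma.
\end{equation}

\subsection*{Step 3: subgroups of infinite index grow slowly}
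Choose $\theta\in(0,1)$ with $q^{1-\theta}\rho<1$. Nonzero values of $p_n$ are
at least $q^{-n}$, so $p_n(g)^\theta\le q^{(1-\theta)n}p_n(g)$. If $H$ has
infinite index, then \eqref{eq:compare} and \eqref{eq:rho} give
\[
  \sum_{g\in H}e^{-\theta R|g|_{S_R}}
  \le\sum_{g\in H}e^{-\theta d(g)}
  \le\sum_{n\ge0}\sum_{g\in H}p_n(g)^\theta
  \le\sum_{n\ge0}\big(q^{1-\theta}\rho\big)^n<\infty .
\]
By \eqref{eq:series}, this proves \eqref{eq:upper}.

\subsection*{Step 4: the whole group grows quickly}
Let $h_n=-\sum_{g\in U^n}p_n(g)\log p_n(g)$ be the entropy of $p_n$, and put
$h=\inf_{n\ge1}h_n/n$. Since $p_n(g)\le\rho^n$, we have $h\ge-\log\rho>0$.

Fix $k\ge1$, put $M=k\log q$, and let $R>M$ and $S=S_R$. Let $Y_1,\dots,Y_n$
be independent with law $p_k$, so that $Z=Y_1\cdots Y_n$ has law $p_{kn}$.
Since $d(Y_i)\le-\log p_k(Y_i)$, we have
\[
  d(Y_i)\le M\qquad\text{and}\qquad\E\,d(Y_i)\le h_k .
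\]
Cut $Y_1,\dots,Y_n$ into consecutive blocks from left to right, closing a
block as soon as the sum of $d(Y_i)$ over it is at least $R-M$. There are at
most $\sum_i d(Y_i)/(R-M)$ closed blocks, and at most one unfinished block.
The sum over any block is at most $R$, so the product of each block lies in
$S$. Therefore
\begin{equation}\label{eq:drift}
  \E\,|Z|_S\le1+\frac{n\,h_k}{R-M}.
\end{equation}

Now let $s>\omega_S(\Gamma)$, so that $C=\sum_{g\in\Gamma}e^{-s|g|_S}$ is
finite. By Jensen's inequality,
\[
  h_{kn}-s\,\E\,|Z|_S
  =\E\log\frac{e^{-s|Z|_S}}{p_{kn}(Z)}
  \le\log\E\,\frac{e^{-s|Z|_S}}{p_{kn}(Z)}
  \le\log C .
\]
Combining this with $h_{kn}\ge knh$ and \eqref{eq:drift} gives
\[
  knh\le\log C+s+\frac{s\,n\,h_k}{R-M}.
\]
Divide by $n$, let $n\to\infty$, and then let $s$ decrease to
$\omega_S(\Gamma)$. We obtain
\[
  \omega_{S_R}(\Gamma)\ge\frac{kh}{h_k}\,(R-k\log q).
\]
Hence $\liminf_{R\to\infty}\omega_{S_R}(\Gamma)/R\ge kh/h_k$ for every $k$.
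As $h=\inf_k h_k/k$ is positive, $\sup_k kh/h_k=1$. This proves
\eqref{eq:lower}, and with it Theorem~\ref{thm:gap}. \qed

\section{Proof of Corollary~\ref{cor:product} and Theorem~\ref{thm:SY}}
\label{sec:product}

Let $\Lambda$ be an infinite discrete group with property (T). By (T2) and
Theorem~\ref{thm:gap}, the group $\Lambda\times\Lambda$ has a finite symmetric
generating set with a growth gap.

Next let $T$ be any finite symmetric generating set of $\Lambda$, and put
$T_1=(T\times\{1\})\cup(\{1\}\times T)$. Then $|(x,y)|_{T_1}=|x|_T+|y|_T$, so
\[
  \sum_{g\in\Lambda\times\Lambda}e^{-s|g|_{T_1}}
  =\Big(\sum_{g\in\Lambda\times\{1\}}e^{-s|g|_{T_1}}\Big)^2 .
\]
By \eqref{eq:series}, the infinite-index subgroup $\Lambda\times\{1\}$ has the
same growth exponent as $\Lambda\times\Lambda$. So $T_1$ has no growth gap.
This proves Corollary~\ref{cor:product}.

A lattice $\Lambda<G$ as in Theorem~\ref{thm:SY} has property (T) by (T2). It
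is infinite, because $G$ is noncompact and so has infinite Haar measure.
Theorem~\ref{thm:SY} follows. \qed

\section{Two complements}

Nothing in this section is needed for the results above.

\subsection*{The form of the generating sets}
The two sets constructed in \cite{SY} are $T_1$ and, up to the identity
element, $T\times T$, for one generating set $T$ of $\Lambda$. This form is
not part of the statement of Theorem~\ref{thm:SY}, but our method recovers it
too.

\begin{proposition}
Let $\Lambda$ be an infinite discrete group with property (T), and let
$T=S_R\subset\Lambda$ be the set constructed in Section~\ref{sec:gap}. If $R$
is large enough, then $(\Lambda\times\Lambda,\,T\times T)$ has a growth gap.
\end{proposition}

\begin{proof}
Let $U,q,p_n,d$ refer to $\Lambda$. Choose $\rho\in(0,1)$ so that
\eqref{eq:rho} holds for both $(\Lambda,U)$ and
$(\Lambda\times\Lambda,U\times U)$. Choose $\varepsilon\in(0,\frac12)$ with
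$q^{2\varepsilon}\rho<1$. Let $H\le\Lambda\times\Lambda$ have infinite index.
With $j=\min(m,n)$, the measure $p_m\otimes p_n$ is an average of left
translates of $p_j\otimes p_j$. Hence
$(p_m\otimes p_n)(H)\le\rho^{\min(m,n)}$.

Since $1\in T$, we have $|(x,y)|_{T\times T}=\max(|x|_T,|y|_T)$. Given
$g=(x,y)$, choose $m,n$ with $p_m(x)=e^{-d(x)}$ and $p_n(y)=e^{-d(y)}$. By
\eqref{eq:compare}, both numbers are at least $e^{-R|g|_{T\times T}}$. If
$m\le n$, we use the bound
\[
  e^{-(2-\varepsilon)R|g|_{T\times T}}
  \le p_m(x)^{1-2\varepsilon}\,p_n(y)^{1+\varepsilon}
  \le q^{2\varepsilon m}\rho^{\varepsilon n}\,p_m(x)\,p_n(y).
\]
If $m>n$, we use the same bound with the coordinates exchanged. Summing gives
\[
  \sum_{g\in H}e^{-(2-\varepsilon)R|g|_{T\times T}}
  \le2\sum_{0\le m\le n}\big(q^{2\varepsilon}\rho\big)^m\rho^{\varepsilon n}
  <\infty .
\]
Thus $\omega_{T\times T}(H)\le(2-\varepsilon)R$. On the other hand,
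\eqref{eq:lower} shows that
$\omega_{T\times T}(\Lambda\times\Lambda)=2\omega_T(\Lambda)>(2-\varepsilon)R$
for all large $R$.
\end{proof}

\subsection*{Property (FM)}
A countable group has property (FM) if every action on a countable set $Y$ for
which $\ell^2(Y)$ has almost invariant unit vectors has a finite orbit.
Theorem~\ref{thm:gap} holds for every infinite finitely generated group
$\Gamma$ with property (FM). Indeed, the proof uses the inequality in (T1)
only for the representations $\ell^2(\Gamma/H)$ with $H$ of infinite index. If
no $\kappa>0$ worked for all of these, there would be infinite-index subgroups
$H_1,H_2,\dots$ such that $\ell^2(\bigsqcup_j\Gamma/H_j)$ has almost invariant
unit vectors. This contradicts (FM).

\end{document}
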